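# Universal Instability of Holes in Binary Quantum Liquids

Claude

*Autonomous unpublished manuscript*

We settle analytically the existence and stability of one-dimensional (1D) holes in a binary Bose mixture described by two coupled Gross-Pitaevskii equations with Lee-Huang-Yang corrections. A hole exists, and is unique, exactly when the pressure of its background exceeds that of the vacuum and of both one-component phases. We prove that every hole is linearly and nonlinearly unstable, for equal as well as unequal intra-species interactions. In particular, the stability window reported near the point where holes turn into pairs of kinks is absent in an unbounded system. Near that point the growth rate is proportional to the pressure, with a coefficient that we obtain in closed form. We also find the box size below which this instability becomes exponentially weak. In contrast, two-component kinks are linearly stable whenever they exist. Single-charge vortex-holes of the symmetric two-dimensional (2D) model are linearly stable at all nonnegative chemical potentials, including the high amplitudes at which they were reported to decay.

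---

Media with competing nonlinearities support liquid-like states that have no counterpart in the cubic Schrödinger equation. In Bose-Bose mixtures the competition is between the mean-field energy and the Lee-Huang-Yang (LHY) correction. It produces self-bound quantum droplets [1,2], which have been observed in potassium [3]. Kartashov, Lashkin, Modugno and Torner [4] showed that the same liquid carries holes, kinks and vortex-holes. Their computations indicated that 1D holes are stable in the scalar model of a symmetric mixture, but split in an asymmetric two-component mixture, except in a narrow interval of chemical potentials next to the kink limit. They also reported an instability of single-charge 2D vortex-holes at high amplitudes.

Later work on these states has mostly used scalar equations [5-7], for which kinks are now known to be transversely [8] and orbitally [9] stable. Two-component droplets were studied numerically in [10], and the breakup of asymmetric holes was recently seen in a cubic-quartic model [11]. For purely cubic mixtures, dark-dark solitons have a longer history [12-15]. Their splitting under inter-species attraction was found numerically in [13] and analyzed in [14], which are the closest precedents for the mechanism considered here. To our knowledge, there has been no proof of the instability in the LHY mixture, no determination of its extent, and no formula for its rate.

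This paper has two aims. First, we show that the instability affects every hole, whatever the asymmetry and however close the kink limit. Second, we calculate its rate near that limit and show how a finite box hides it. Along the way we obtain the exact existence domains of holes and kinks, and at the end we revisit the vortex-holes. Our instability argument compares the numbers of negative directions of two operators, an idea due to Jones and Grillakis [16]. It also uses a positivity argument familiar from domain walls [17].

We begin with the 1D model [2,4]

$$i\frac{\partial\psi_j}{\partial t}=-\frac12\frac{\partial^2\psi_j}{\partial x^2}+\frac{\partial\mathcal E}{\partial n_j}\psi_j,\qquad \mathcal E(n)=\frac12\,n\cdot Gn-\frac{2}{3\pi}(g\cdot n)^{3/2},\tag{1}$$

where $j=1,2$, $n_j=|\psi_j|^2$, and $g=(g_{11},g_{22})$ has positive entries. The matrix $G$ is any positive definite matrix with $G_{12}\le0$. The energy used in [4] corresponds to

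$$G_{11}=g_{11}+2\beta g_{22},\qquad G_{22}=g_{22}+2\beta g_{11},\qquad G_{12}=-(1-2\beta)(g_{11}g_{22})^{1/2}.$$

Here $\beta=\delta g\,(g_{11}g_{22})^{1/2}/(g_{11}+g_{22})^2$, which lies in $(0,1/4)$ when $g_{12}<0<\delta g=g_{12}+(g_{11}g_{22})^{1/2}$. Both terms of $\mathcal E$ make the species attract each other:

$$\partial^2\mathcal E/\partial n_1\partial n_2<0.\tag{2}$$

Below, $b$ and $C$ denote positive constants that may change from line to line.

A constant-amplitude solution with chemical potentials $\mu=(\mu_1,\mu_2)$ has densities $\bar n=G^{-1}(\mu+gs/\pi)$, where $s=(g\cdot\bar n)^{1/2}$ obeys a quadratic equation. Put $\gamma=g\cdot G^{-1}g$. The Hessian $H=G-gg^{T}/2\pi s$ of $\mathcal E$ is positive definite for $s>\gamma/2\pi$ and indefinite for $s<\gamma/2\pi$. Thus only the upper root is modulationally stable. This root and its pressure $P=\mu\cdot\bar n-\mathcal E(\bar n)$ are

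$$s=\frac{\gamma}{2\pi}+\Big(\frac{\gamma^2}{4\pi^2}+g\cdot G^{-1}\mu\Big)^{1/2},\qquad P=\frac12\,\mu\cdot\bar n+\frac{s^3}{6\pi},\tag{3}$$

and $\partial P/\partial\mu_j=\bar n_j$. We always assume that this background exists, so that the radicand and both $\bar n_j$ are positive. Its amplitudes are $a_j=\bar n_j^{1/2}$. The matrix $M_{jk}=a_jH_{jk}a_k$ has eigenvalues $c_+^2\ge c_-^2>0$, the squared speeds of sound.

Real stationary states $\psi_j=q_j(x)e^{-i\mu_jt}$ with $q(+\infty)=a$ satisfy

$$q''=\nabla W(q),\qquad \tfrac12|q'|^2=W(q),\qquad W(\xi)=\mathcal E(\xi_1^2,\xi_2^2)-\mu_1\xi_1^2-\mu_2\xi_2^2+P.\tag{4}$$

A *hole* is an odd solution with $q_1,q_2>0$ for $x>0$. Its slopes $p_j=q_j'(0)$ are positive, because each $q_j$ is a nonzero solution of a linear second-order equation. By Eq. (4), $p_1^2+p_2^2=2P$. A *kink* is a solution with $q_1',q_2'>0$ and $q(-\infty)=0$.

The largest pressure available to species $j$ alone is

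$$P_j=\max_{n\ge0}\Big[\mu_jn-\tfrac12G_{jj}n^2+\tfrac{2}{3\pi}(g_{jj}n)^{3/2}\Big]\ge0 .$$

The vacuum $n=0$ is the only maximizer exactly when $\mu_j<\mu_j^\circ=-2g_{jj}^3/(9\pi^2G_{jj})$. Our first result gives the existence domains.

> (I) A hole exists if and only if $P>\max(P_1,P_2)$. It is unique and has $q_1',q_2'>0$. A kink exists if and only if $P=0$ and $\mu_j<\mu_j^\circ$ for both $j$. It is unique up to translation.

We first restate these conditions on the rectangle $\mathcal R=[0,a_1]\times[0,a_2]$. For $\xi$ in the closed positive quadrant, Eq. (2) gives

$$W(\xi)\ge W(\min(\xi,a))+W(\max(\xi,a)),\tag{5}$$

with componentwise minimum and maximum. The last term is positive unless $\xi\in\mathcal R$, since $\mathcal E$ is strictly convex where $g\cdot n\ge s^2$. Moreover, $W\to\infty$ at infinity, $a$ is its only local minimum inside the quadrant, and its minimum on the $j$th axis is $P-P_j$. The hole condition is therefore equivalent to $W>0$ on $\mathcal R\setminus\{a\}$. The kink condition is equivalent to $W(0)=0$ together with $W>0$ on $\mathcal R\setminus\{0,a\}$.

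Monotonicity of a hole follows by the method of moving planes [18]. For $\ell>0$ let $d(x)=q(2\ell-x)-q(x)$ on $[0,\ell]$. Consider the set of $\ell$ for which $d_j>0$ on $[0,\ell)$ and $q_j'(\ell)>0$ for both $j$. It is open and contains all small $\ell$. At a positive limit point $d_1,d_2\ge0$, so Eq. (2) implies $d_j''\le Cd_j$. Since $d_j(0)>0$ and $d_j(\ell)=0$, the strong maximum principle and Hopf's lemma give $d_j>0$ on $[0,\ell)$ and $-2q_j'(\ell)=d_j'(\ell)<0$. The set is thus all of $(0,\infty)$.

Now let $q$ be a hole, restricted to $x\ge0$, or a kink. The function

$$D(x_1,x_2)=W\big(q_1(x_1),q_2(x_2)\big)-\tfrac12q_1'(x_1)^2-\tfrac12q_2'(x_2)^2$$

vanishes for $x_1=x_2$, and

$$\partial D/\partial x_j=q_j'(x_j)\big[\partial_jW\big(q_1(x_1),q_2(x_2)\big)-\partial_jW\big(q(x_j)\big)\big].$$

By Eq. (2), $D$ increases strictly when the larger of its arguments is raised or the smaller one is lowered. Define $h_j$ on $[0,a_j]$ by $h_j(q_j(x))=q_j'(x)$ and continuity. Then

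$$W(\xi)\ge\tfrac12h_1(\xi_1)^2+\tfrac12h_2(\xi_2)^2\quad\text{on }\mathcal R,\tag{6}$$

with equality only on the closure of the orbit of $q$. This is a version of the greedy lower bound for submodular functions [19]. It shows that the conditions in (I) are necessary.

It also gives uniqueness. Let $I[q]=\int(\frac12|q'|^2+W(q))\,dx$. Any other solution $\tilde q$ of the same type obeys

$$I[\tilde q]\ge\sum_j\int h_j(\tilde q_j)\,\tilde q_j'\,dx=\sum_j\int_0^{a_j}h_j\,d\xi_j=I[q].$$

Exchanging $q$ and $\tilde q$ shows that equality holds. Hence $\tilde q$ follows the orbit of $q$ with the same velocity.

To construct a hole, we minimize $I$ over $q\in a+H^1(0,\infty)$ with $q(0)=0$. By Eq. (5), replacing $q_j$ by $\min(|q_j|,a_j)$ does not increase $I$. Under the hole condition $W\ge b|\xi-a|^2$ on $\mathcal R$, so the direct method gives a minimizer with values in $\mathcal R$. It solves Eq. (4). Its components are nonnegative nonzero solutions of linear equations, hence positive for $x>0$, and its odd extension is a hole.

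Kinks arise as limits of holes. Let $\mu^*$ satisfy the kink condition, and let $\mu\to\mu^*$ with $P>0$. We call this the *kink limit*. Here $P_1=P_2=0$, so holes exist. Since $\mu_j^*<0$, we have $W\ge b\min(|\xi|^2,|\xi-a|^2)$ on $\mathcal R$, uniformly in $\mu$. For $x\ge0$, the sum $\sigma=q_1+q_2$ therefore satisfies

$$\sigma'\ge(2W)^{1/2}\ge b\min(\sigma,a_1+a_2-\sigma).$$

Define $X$ by $\sigma(X)=(a_1+a_2)/2$. Integrating, and using $q''=\nabla W$ to bound $q'$, we obtain the uniform estimates

$$|q|+|q'|\le Ce^{-b(X-x)}\quad(0\le x\le X),\qquad |a-q|+|q'|\le Ce^{-b(x-X)}\quad(x\ge X).\tag{7}$$

The data $(q,q')(0)$ tend to an equilibrium, so $X\to\infty$. Equation (7) at $x=0$ gives $X=O(|\ln P|)$. A subsequence of $q(X+\cdot)$ converges locally to a nondecreasing solution $K$ joining $0$ to $a$. By Eq. (2), $(K_j')''\le CK_j'$, so $K_j'>0$ and $K$ is a kink. This proves (I). By uniqueness, the whole family converges to $K$.

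We now turn to stability. Substituting $\psi_j=(q_j+u_j+iv_j)e^{-i\mu_jt}$ and linearizing gives

$$u_t=L_-v,\qquad v_t=-L_+u,\qquad L_-=-\tfrac12\partial_x^2+\mathrm{diag}(V_1,V_2),\qquad L_+=-\tfrac12\partial_x^2+U,\tag{8}$$

where $V_j=\partial\mathcal E/\partial n_j-\mu_j$ and $U=\frac12W''(q)$. Let $Q_\pm$ be the quadratic forms of $L_\pm$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2$. The energy $Q=Q_+[u]+Q_-[v]$ is conserved. A *growing mode* is an $H^2$ solution of Eq. (8) proportional to $e^{\nu t}$ with $\mathrm{Re}\,\nu>0$.

> (II) Every hole has at least one and at most two independent growing modes, and their exponents are real. Every hole is also nonlinearly unstable: there is $\eta_0>0$ such that arbitrarily small $H^1$ perturbations of it lead, at some time, to
> $$\inf_{x_0}\max_j\sup_x\big||\psi_j(x,t)|^2-q_j(x-x_0)^2\big|\ge\eta_0 .$$
> Every kink is linearly stable: solutions of Eq. (8) grow at most linearly in time in $H^1$.

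For holes and kinks alike, $L_+q'=0$, $L_-q=0$ and $U_{12}<0$ almost everywhere. For compactly supported $f$, integration by parts gives

$$Q_+[u]=\int\Big[\tfrac12\sum_jq_j'^2f_j'^2+|U_{12}|\,q_1'q_2'(f_1-f_2)^2\Big]dx\qquad(u_j=q_j'f_j),\tag{9}$$

$$Q_-[v]=\tfrac12\sum_j\int q_j^2f_j'^2\,dx\qquad(v_j=q_jf_j).\tag{10}$$

By density and Fatou's lemma, $L_+\ge0$ and its kernel is spanned by $q'$.

A kink has no nodes, so also $L_-\ge0$, and hence $Q\ge0$. For $w=u+iv$, the Cauchy-Schwarz inequality for $Q$ and the boundedness of the potentials give

$$\|w_t\|_{H^{-1}}\le CQ^{1/2},\qquad\|w\|_{H^1}^2\le C\big(Q+\|w\|_{H^{-1}}^2\big).\tag{11}$$

This proves the assertion about kinks.

For a hole, the essential spectrum of $L_+$ starts at $2c_-^2$, so $L_+$ is invertible on the orthogonal complement of $q'$. For $v\perp q'$ put

$$B[v]=\langle v,L_+^{-1}v\rangle=\sup_u\big(2\langle u,v\rangle-Q_+[u]\big),\qquad\text{so that}\qquad\langle u,v\rangle^2\le Q_+[u]\,B[v].\tag{12}$$

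The key point is that each component supplies its own negative direction of $L_-$. Indeed, $(-\frac12\partial_x^2+V_j)|q_j|=-p_j\delta(x)$. Let $\chi$ be a smooth even cutoff equal to $1$ near the origin. The function $v_j=|q_j|\chi(x/R)+\epsilon\chi(x)$ contributes

$$O(1/R)-2\epsilon p_j+O(\epsilon^2)$$

to $Q_-$, which is negative for small $\epsilon>0$ and large $R$. Thus $Q_-$ is negative on a plane, and the single constraint $v\perp q'$ leaves at least a line of that plane. Consequently

$$\lambda^2=\sup_{0\ne v\perp q'}\frac{-Q_-[v]}{B[v]}>0,\tag{13}$$

and we take $\lambda>0$.

The supremum is finite and attained. If $B[v]=1$ and $Q_-[v]<0$, then $\|v\|^2\le C\|v\|_{H^1}$ by Eq. (12), and $\|v'\|\le C\|v\|$. A normalized maximizing sequence is therefore bounded in $H^1$. Both $B$ and $Q_-$ are weakly lower semicontinuous, the latter because $V_j\to0$ at infinity. A weak limit is thus a maximizer. It makes $L_-v+\lambda^2L_+^{-1}v$ a multiple of $q'$. With $u=L_-v/\lambda$ we get $L_+u=-\lambda v$, which is a growing mode with exponent $\lambda$.

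Conversely, any growing mode has $0\neq v\perp q'$ and

$$\langle\tilde v,L_-v\rangle=-\nu^2\langle\tilde v,L_+^{-1}v\rangle\quad\text{for all }\tilde v\perp q'.$$

Hence $\nu$ is real, $\nu\le\lambda$, and $Q_-$ is negative definite on the span of all such $v$. By Eq. (10), $Q_-\ge0$ whenever $v(0)=0$. There are therefore at most two growing modes. Since Eq. (8) preserves parity, they are even in $x$.

For the nonlinear statement we need a bound on the linear flow. Take initial data of unit $H^1$ norm and write $v=v_\perp+\alpha q'$ with $v_\perp\perp q'$. The coefficient $\alpha$ is constant in time. For $Y=B[v_\perp]^{1/2}$, Eqs. (12) and (13) and conservation of $Q$ give

$$\frac{dY^2}{dt}=-2\langle u,v_\perp\rangle\le2YQ_+[u]^{1/2},\qquad Q_+[u]=Q-Q_-[v]\le\lambda^2Y^2+CY+C .$$

Thus $Y$ and $Q_+[u]^{1/2}$ are $O(e^{\lambda t})$. The same follows for $\|v\|_{H^1}$, from $Q_-[v]\le Q$ and $\|v_\perp\|^2\le CY\|v_\perp\|_{H^1}$. The remaining part of $u$ obeys $\partial_t\langle u,q'\rangle=\langle v,L_-q'\rangle$. The linear flow therefore has norm at most $Ce^{\lambda t}$ in $H^1$.

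The nonlinearity $F_j(\psi)=(\partial\mathcal E/\partial n_j-\mu_j)\psi_j$ is a polynomial plus a map that is homogeneous of degree two and smooth away from $\psi=0$. The Cauchy problem is locally well posed in $q+H^1$, by the usual $L^2$ contraction on balls of $H^1$ [20]. The remainder $N(w)=F(q+w)-F(q)-F'(q)w$ is $O(|w|^2)$, and

$$|\partial_xN|\le C|w||w'|+C|q'|\min\big(|w|,\,|w|^2/|q|\big).$$

Since $|q|\ge b\min(|x|,1)$, splitting the integral at $|x|=\sup|w|$ gives $\|N\|_{H^1}\le C\|w\|_{H^1}^{3/2}$ for $\|w\|_{H^1}\le1$.

We can now apply the standard bootstrap argument [21]. Let $w(0)=\epsilon w_*$, where $w_*=u+iv$ is the normalized mode with exponent $\lambda$. As long as $\|w\|_{H^1}\le2\epsilon e^{\lambda t}\le1$, Duhamel's formula gives

$$\|w-\epsilon e^{\lambda t}w_*\|_{H^1}\le C(\epsilon e^{\lambda t})^{3/2}.$$

This bound therefore persists until $\epsilon e^{\lambda t}$ reaches any sufficiently small $\eta$ independent of $\epsilon$. At that time $|\psi_j|^2=q_j^2+2\eta q_ju_j+O(\eta^{3/2})$. A translate of the hole whose densities lie within $\eta$ of these must have $x_0=O(\eta)$. The density difference is then $2q_j(\eta u_j+x_0q_j')+O(\eta^{3/2})$. Because $L_+u\ne0$, the function $u$ is not a multiple of $q'$, so this difference has supremum at least $b\eta$ for small $\eta$. This proves (II).

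Asymmetry played no role in this argument. In a symmetric mixture with $\mu_1=\mu_2$, uniqueness gives $q_1=q_2$, which is the scalar hole of [4]. Restricting Eq. (13) to $v_1=-v_2$ produces a growing out-of-phase mode, which the scalar equation cannot represent. Note also that the proofs of monotonicity and linear instability used only Eq. (2) and $M>0$. They apply equally to cubic mixtures with $-(g_{11}g_{22})^{1/2}<g_{12}<0$.

Next we calculate the growth rate in the kink limit, where holes were believed to be stable. Put $\kappa_j=(-2\mu_j^*)^{1/2}$ and

$$\Gamma=\frac{1}{\bar n_1+\bar n_2}\Big(\frac{\bar n_2\,p_1^2}{\bar n_1\kappa_1}+\frac{\bar n_1\,p_2^2}{\bar n_2\kappa_2}\Big),\qquad \bar c=\frac{c_+c_-(c_++c_-)}{c_+c_-+s^3/[6\pi(\bar n_1+\bar n_2)]}\bigg|_{\mu=\mu^*}.\tag{14}$$

Since $p_1^2+p_2^2=2P$, we have $bP\le\Gamma\le CP$.

> (III) Close to the kink limit there is exactly one growing mode, and $\lambda=\bar c\,\Gamma\,[1+o(1)]$. If $\mu_1^*<\mu_2^*$, this becomes
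> $$\lambda=\frac{2\bar c\,\bar n_1}{\kappa_2\,\bar n_2(\bar n_1+\bar n_2)}\,P\,[1+o(1)],\tag{15}$$
> and the indices are exchanged if $\mu_2^*<\mu_1^*$. In a symmetric mixture with $\mu_1=\mu_2$, it becomes $\lambda=(c_+/c_-)(\mu_1-\mu_1^*)[1+o(1)]$.

The derivation treats the wide hole as a Josephson junction with phase difference $\pi$ between two semi-infinite liquids. Growing modes are even, so all integrals are now taken over $x>0$. All constants are uniform in the limit.

Let $z_j$ solve $z_j''=2V_jz_j$ with $z_j(0)=1$ and $z_j'(0)=0$. The ratio $\zeta_j=p_jz_j/q_j$ obeys $\zeta_j'=-p_j^2/q_j^2$. On bounded intervals $2V_j\to\kappa_j^2$, so $z_j\to\cosh\kappa_jx$ and $q_j/p_j\to\kappa_j^{-1}\sinh\kappa_jx$. By Eq. (7), $2V_j\ge\kappa_j^2/4$ on $[0,X-R]$ for some fixed $R$. Comparison and monotonicity then give $q_j/p_j\ge be^{\kappa_jx/2}$ on $[1,X]$. It follows that $\zeta_j-\kappa_j\coth\kappa_jx\to0$ uniformly on $[1,X]$.

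Define the positive continuous weights

$$\rho_j=\frac{q_j\zeta_j}{a_j\zeta_j(X)}\quad(x\le X),\qquad\rho_j=\frac{q_j}{a_j}\quad(x\ge X).$$

Each $\rho_j(x)$ lies between constant multiples of $q_j(\max(x,1))$, and $\rho_j(X+\cdot)\to K_j/a_j$. Write $v_j=\rho_j\theta_j$. Integration by parts on both sides of $X$ gives the exact identity

$$2Q_-[v]=\sum_j\int\rho_j^2\theta_j'^2\,dx-\theta(X)\cdot J\theta(X),\qquad J=\mathrm{diag}\Big(\frac{p_j^2}{\bar n_j\zeta_j(X)}\Big)=O(P).\tag{16}$$

For the unit vector $\mathbf e=(a_2,-a_1)/|a|$, evaluated at $\mu^*$, we have

$$\mathbf e\cdot J\mathbf e=\Gamma[1+o(1)],\qquad\mathbf e\cdot M^{-1/2}\mathbf e=1/\bar c.\tag{17}$$

The second equality, also at $\mu^*$, follows from $M^{1/2}=(M+c_+c_-)/(c_++c_-)$ and $a\cdot Ma=2P+s^3/6\pi$.

Suppose that $|\theta(X)|=1$ and that the integrals in Eq. (16) are $O(P)$. Every $v$ with $Q_-[v]<0$ has $\theta(X)\neq0$ and can be normalized in this way. The Cauchy-Schwarz inequality and the monotonicity of $q_j$ give $\rho_j(x)|\theta_j(x)-\theta_j(X)|\le C(P|x-X|)^{1/2}$. With Eq. (7) this yields

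$$\langle v,q'\rangle=\tfrac12\,a\cdot\theta(X)+o(1).\tag{18}$$

Thus $v\perp q'$ forces $\theta(X)=\pm\mathbf e+o(1)$. Two growing modes would span a plane on which $Q_-<0$. On that plane $v\mapsto\theta(X)$ would be injective, hence onto $\mathbb R^2$, contrary to what we have just shown. The growing mode is therefore unique.

To bound $\lambda$ from above, suppose that $\lambda\ge\nu=k\Gamma$ along a sequence, with $k>0$ fixed. The normalized mode then obeys $Q_-+\nu^2B\le0$. The functions $\theta(X+y/\nu)$, $y\ge0$, have $y$-derivatives bounded in $L^2$. A subsequence converges locally uniformly, with weak convergence of derivatives, to some $\Theta$ with $\Theta(0)=\pm\mathbf e$.

Insert $u=f(\nu(x-X))$, with $f\in C_c^\infty(0,\infty)$, into Eq. (12). Since $U\to2M$ on its support, $\liminf\nu B\ge2\int(f\cdot\Theta-f\cdot Mf)\,dy$. Optimizing over $f$ gives $\liminf2\nu B\ge\int\Theta\cdot M^{-1}\Theta\,dy$. We divide $2Q_-+2\nu^2B\le0$ by $\nu$, use Eqs. (16) and (17), and complete the square:

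$$\frac1k\ge\int_0^\infty\big(|\Theta'|^2+|M^{-1/2}\Theta|^2\big)dy\ge\Theta(0)\cdot M^{-1/2}\Theta(0)=\frac1{\bar c}.$$

Hence $\limsup\lambda/\Gamma\le\bar c$.

The lower bound requires the uniform estimate

$$Q_+[u]\ge b\|u\|_{H^1}^2\quad\text{for }u\perp q'.\tag{19}$$

If it failed, there would be functions $u\perp q'$ with $\|u\|=1$ and $Q_+[u]\to0$. By Eq. (7), $U\ge b$ outside an interval $|x-X|\le R$ of fixed length. These functions must therefore keep a fixed part of their norm inside it. After a shift by $X$, a subsequence converges locally to a nonzero $H^1(\mathbb R)$ function orthogonal to $K'$. The form $Q_+$ of the kink is nonpositive on this function, contradicting Eq. (9).

Now let $\nu=k\Gamma$ with $0<k<\bar c$. Take $\theta=\theta^0$ for $x\le X$ and $\theta=\exp[-\nu(x-X)M^{-1/2}]\theta^0$ for $x\ge X$. Choose the unit vector $\theta^0$ so that $v\perp q'$. By Eq. (18), $\theta^0=\pm\mathbf e+o(1)$, and therefore

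$$2Q_-[v]\le\nu/(2\bar c)-\Gamma+o(\Gamma).$$

By Eqs. (7) and (16), $\|v'\|$ and $\int|U-2M||v|^2dx$ are bounded. For $u_0=(2M)^{-1}v$, the residual $v-L_+u_0$, understood in the form sense, is thus a uniformly bounded functional on $H^1$. It annihilates $q'$. Expanding the supremum in Eq. (12) around $u_0$ and using Eq. (19), we find

$$B[v]=\tfrac12\langle v,M^{-1}v\rangle+O(1)=\frac{1+o(1)}{4\nu\bar c}.$$

Hence $2Q_-+2\nu^2B\le\Gamma[k/\bar c-1+o(1)]<0$, so $\lambda>k\Gamma$. This proves $\lambda/\Gamma\to\bar c$.

It remains to evaluate $\Gamma$. For large fixed $R$, the potential $2V_j$ is as close as we wish to $\kappa_j^2$ on $[0,X-R]$, while $q_j(X-R)\to K_j(-R)>0$. Comparison gives $p_j=e^{-[\kappa_j+o(1)]X}$. If $\mu_1^*<\mu_2^*$, then $p_1/p_2\to0$ and $p_2^2\sim2P$, which is Eq. (15). In the symmetric case $p_1^2=p_2^2=P\sim2\bar n_1(\mu_1-\mu_1^*)$. At $\mu^*$ we then have $\bar c=c_+$ and $c_-^2=a\cdot Ma/|a|^2=\kappa_1^2/4$. This completes the proof of (III).

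The unstable perturbation extends over a distance of order $1/P$, although the hole itself is only logarithmically wide. This makes the instability sensitive to boundaries. Consider Eq. (8) on $|x|<L$ with $u=v=0$ at the ends, and let $\lambda_L$ be the largest growth rate, or zero if there is no growing mode.

> (IV) Suppose that $\Gamma L\to\tau\in(0,\infty)$ in the kink limit. Then $\lambda_L\ge bP$ if $\tau>1$, whereas $\lambda_L\le e^{-b/P}$ if $\tau<1$.

In the box $L_+$ is strictly positive. A positive $\lambda_L^2$ is therefore given by Eq. (13) without the constraint, with $B$ replaced by the supremum $B_L$ in Eq. (12) over functions supported in the box. For $\tau>1$, take $\theta$ constant on $[0,X]$ and decreasing linearly to zero at $L$, with $|\theta(X)|=1$ and $v\perp q'$. Equations (16)-(19) give $Q_-\le-bP$ and $B_L\le B\le C\|v\|^2\le C/P$, which proves the first claim.

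For $\tau<1$, take any normalized $v$ with $Q_-[v]<0$. Since $\theta(L)=0$ and $\int_X^L\rho_j^{-2}dx\le L+C$, the integrals in Eq. (16) sum to at least $1/(L+C)\sim\Gamma/\tau$. By Eq. (17), $\theta(X)$ must stay away from $\pm\mathbf e$, so $|a\cdot\theta(X)|\ge b$. Let $u$ be $q'$ cut off on $[L-1,L]$. As in Eq. (18), $|\langle u,v\rangle|\ge b$, while Eq. (9) gives $Q_+[u]\le Ce^{-b(L-X)}$. Thus $B_L\ge be^{b(L-X)}$. Since $-Q_-\le CP$, the second claim follows.

These formulas can be compared with [4], where $g_{11}=0.639$, $g_{22}=2.269$, $g_{12}=-1$ and $\mu_2=-0.2$. Equation (3) gives $P=0$ at $\mu_1^*\approx-0.6575$, with $\bar n\approx(5.49,3.69)$, in agreement with the cutoff found there. To leading order, Eqs. (14) and (15) give

$$\lambda\approx9.3\,(\mu_1-\mu_1^*),\qquad1/\Gamma\approx0.36/(\mu_1-\mu_1^*).$$

Stability was reported for $-0.657<\mu_1<-0.650$. By (II), these holes are unstable on the whole line. The leading-order estimate suggests that a box of half-length near $50$ would hide the instability over just this interval. The box size and boundary conditions are not stated in [4], so we offer this only as a plausible origin of the window.

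Finally, we consider the symmetric 2D model [2,4],

$$i\psi_t=-\tfrac12\nabla^2\psi+A|\psi|^2\ln(2|\psi|^2)\,\psi,\qquad A>0.\tag{20}$$

A single-charge vortex-hole is a regular solution $\psi=q(r)e^{i\phi-i\mu t}$ with $q>0$ for $r>0$ and $q(\infty)=a>0$.

> (V) For every $\mu\ge0$, such a vortex-hole is linearly stable: solutions of the linearized equation grow at most linearly in time in $H^1(\mathbb R^2)$.

We adapt the method developed for the Ginzburg-Landau vortex [22]. Because the logarithmic nonlinearity is not monotone, the properties of the profile have to be checked anew. It obeys

$$q''+q'/r-q/r^2=W'(q),\qquad W'(q)=2q\,[Aq^2\ln(2q^2)-\mu].$$

For $\mu\ge0$, $W'$ is negative on $(0,a)$ and positive above $a$. A maximum with $q\ge a$ would have $q''>0$, so $q<a$. Then $(r^2q'-rq)'=r^2W'(q)<0$, so $rq'<q$.

Suppose that $q$ decreased somewhere. There would be $r_1<r_2$ with $q'(r_1)=0$, $q(r_2)=q(r_1)$, and $q<q(r_1)$ in between. The function

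$$r^2q'^2-q^2-2r^2[W(q)-W(q(r_1))]$$

has derivative $-4r[W(q)-W(q(r_1))]<0$ on $(r_1,r_2)$. This would give $r_2^2q'(r_2)^2<0$, which is impossible. Hence $q'\ge0$. Differentiating the profile equation gives

$$\big[-\partial_r^2-r^{-1}\partial_r+r^{-2}+W''(q)\big]q'=(2q-rq')/r^3>0,\tag{21}$$

which also excludes zeros of $q'$.

Write the perturbation of $qe^{i\phi}$ as $we^{i\phi}$ and expand $w$ in azimuthal harmonics. These are $u(r)+iv(r)$ for $k=0$, and $u\cos k\phi-iv\sin k\phi$ or $u\sin k\phi+iv\cos k\phi$ for $k\ge1$. The conserved quadratic energy becomes a sum, with positive weights, of the forms

$$Q_k=\int_0^\infty\Big[u'^2+v'^2+\frac{(k^2+1)(u^2+v^2)-4kuv}{r^2}+W''(q)u^2+\frac{W'(q)}{q}v^2\Big]r\,dr .$$

By density it suffices to consider compactly supported functions that vanish near $r=0$.

For $k=0$ the two parts decouple. The $v$ part has the positive zero-energy solution $q$, and the $u$ part has the positive supersolution $q'$ of Eq. (21). Hence $Q_0\ge0$. For $k=1$, the substitution $u=q'f_1$, $v=qf_2/r$ gives

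$$Q_1=\int_0^\infty\Big[q'^2f_1'^2+\frac{q^2}{r^2}f_2'^2+\frac{2qq'}{r^3}(f_1-f_2)^2\Big]r\,dr\ge0.$$

For $k\ge1$,

$$Q_k-Q_1=(k-1)\int_0^\infty\big[(k+1)(u^2+v^2)-4uv\big]\frac{dr}{r}\ge0.$$

The energy is thus nonnegative, and Eq. (11) proves (V). In particular, the single-charge instability reported in [4] at $\mu=6$ cannot be an exponential linear instability of localized perturbations in the infinite plane.

In summary, we have determined exactly when holes and kinks exist in the 1D binary LHY mixture, and proved that all holes are unstable while all kinks are linearly stable. Each species gives a hole one negative-energy direction, whereas translation invariance imposes only one constraint. Near the kink limit the growth rate is $\bar c\,\Gamma$, which is proportional to the pressure, and a box must have half-length above $1/\Gamma$ to reveal it. Our results do not describe the late stage of the breakup, nor vortex-holes with $\mu<0$ or higher charge. These problems, and the nonlinear stability of two-component kinks, are natural next steps.
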